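\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\dd{\mathrm{d}}
\newcommand\ld{\lambda}
\newcommand\sm{\sigma}
\newcommand\kp{\kappa}
\newcommand\vep{\varepsilon}
\newcommand\BR{\mathbb{R}}
\newcommand\CS{\mathcal{S}}
\newcommand\CK{\mathcal{K}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Bernstein theorems for calibrated graphs]{An Elementary Proof of the Bernstein Theorems\\ for Calibrated Graphs in $\BR^7$ and $\BR^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
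\subjclass{Primary 53C38, Secondary 53A10, 35J60}

\begin{abstract}
Lien and Tsai proved that entire coassociative graphs in $\BR^7$ and entire Cayley graphs in $\BR^8$ are affine under quadratic conditions on their singular values. We give a proof that can be checked by hand, under slightly weaker conditions. It uses a large power of the volume element, and needs neither Allard's theorem nor dimension reduction.
\end{abstract}

\maketitle

\section{Introduction}

By Bernstein's theorem, planes are the only entire minimal graphs in $\BR^3$. Moser \cite{Mo61} obtained the same conclusion for hypersurfaces of every dimension when the gradient is bounded. In higher codimension a gradient bound does not exclude non-flat cones: Lawson and Osserman \cite{LO77} found a minimal cone which is the graph of a Lipschitz map from $\BR^4$ to $\BR^3$. Positive results for an entire minimal graph of $f:\BR^n\to\BR^m$ are usually phrased in terms of the singular values $\ld_i$ of $\dd f$, or of the volume element $v=\prod_i(1+\ld_i^2)^{1/2}$. If $\dd f$ is bounded, each of the following conditions forces $f$ to be affine.
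\begin{itemize}
\item $n=3$, by Barbosa \cite{Ba79} and Fischer-Colbrie \cite{FC80}.
\item $|\ld_i\ld_j|\le1-\vep$ for $i\neq j$, by Wang \cite{Wa03}.
\item $\sup v<3$, by Jost, Xin and Yang \cite{JXY13}.
\item The graph is Lagrangian and the eigenvalues of $\dd f$ satisfy $\ld_i\ld_j\ge-1$, by Tsui and Wang \cite{TW02}; see also Yuan \cite{Yu02}.
\end{itemize}

Lien and Tsai \cite{LT25} took up the problem for two further classes of calibrated submanifolds of Harvey and Lawson \cite{HL82}: coassociative submanifolds of $\BR^7$, which include the Lawson--Osserman cone, and Cayley submanifolds of $\BR^8$. For these graphs the singular values carry signs, and they satisfy $\sm_1=\sm_3$, where $\sm_j$ is the $j$-th elementary symmetric polynomial (Lemma \ref{lem_SVD}).

\subsection{The Main Results}

We prove the theorems of \cite{LT25} in the following form.

\begin{thma}
Let $f:\BR^4\to\BR^3$ be a smooth map with coassociative graph. Suppose that its singular values $(\ld_1,\ld_2,\ld_3)$ satisfy either
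\begin{enumerate}
\item[(i)] $-2\sqrt2\le\ld_1\ld_2+\ld_2\ld_3+\ld_3\ld_1\le0$ everywhere, or
\item[(ii)] $0<\ld_i\ld_j\le\frac{17}{4}$ everywhere, for all $i\neq j$.
\end{enumerate}
Then $f$ is affine.
\end{thma}

\begin{thmb}
Let $f:\BR^4\to\BR^4$ be a smooth map with Cayley graph. If its singular values satisfy $-\sqrt6\le\sm_2(\ld_0,\ld_1,\ld_2,\ld_3)\le0$ everywhere, then $f$ is affine.
\end{thmb}

In \cite{LT25} the lower bounds are $-2\sqrt2+\vep$ and $-\sqrt6+\vep$. Condition (i) is stated there for the component of $\{\sm_1=\sm_3\}$ through the origin. On that component $\sm_2\le0$, because $1-\sm_2=\prod_j(1+\sqrt{-1}\ld_j)$ has modulus at least $1$. In (ii), the sharpest bound of \cite[Section 6]{LT25} is $\tau-\vep$, where $\tau$ is the largest root of $T^6-6T^5+6T^4+16T^3-77T^2+204T-192$. At $T=4+r$ this polynomial equals
\[
r^6+18r^5+126r^4+432r^3+691r^2+356r-96,
\]
so $\tau<\frac{17}{4}$. Theorems A and B therefore contain both results at full strength.

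Lien and Tsai show that $\Delta\log v$ is a positive definite quadratic form in the second fundamental form $A$. They expand determinants of size up to six and certify their signs in Bernstein polynomial bases. In the Cayley case this leads to polynomials of degree $52$ with twenty-digit coefficients. They conclude by blow-down, Federer's dimension reduction and Allard's theorem.

Our proof rests on the observation that positivity is needed only \emph{where $\nabla v=0$}. A large power of $v$ is then strongly subharmonic, and one integration by parts, together with the monotonicity formula, shows that the graph is flat. The condition $\nabla v=0$ is one linear equation in each block of the quadratic form. With this equation, completing squares reduces everything to binary forms and one $3\times3$ determinant.

The normal form of the tangent planes, the relations for $A$ and the splitting of $A$ into four groups all appear in \cite{LT25}. We reprove them, treating the two geometries together. The idea of gaining from gradient terms is not ours: Jost, Xin and Yang \cite{JXY13} pass from $\log v$ to $v$, and Warren and Yuan \cite{WY08} use such terms for special Lagrangian graphs. The compactness step that produces the exponent is Finsler's lemma \cite{Fi37}. Curvature decay is derived from a strongly subharmonic function in \cite{JXY13}, which builds on \cite{HJW80}. We quote three results without proof: the calibration inequality, the formula \eqref{eq_Wang} for $\Delta\log v$, and the monotonicity formula \eqref{eq_mono}.

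Section \ref{sec_SV} collects inequalities for the singular values. Sections \ref{sec_LA} and \ref{sec_II} treat the tangent planes and the second fundamental form. Section \ref{sec_coass} sets up the method and proves Theorem A, and Section \ref{sec_Cayley} proves Theorem B.

\section{Inequalities for the Singular Values}\label{sec_SV}

Let $\CS=\{\ld=(\ld_0,\ld_1,\ld_2,\ld_3)\in\BR^4:\sm_1(\ld)=\sm_3(\ld)\}$. Throughout, $(a,b,c)$ denotes a cyclic permutation of $(1,2,3)$, and sums over $a$ run from $1$ to $3$. For $\ld\in\CS$ we write
\begin{gather*}
s=-\sm_2(\ld),\qquad \ell=\ld_0,\qquad \mu=(\ld_1,\ld_2,\ld_3),\\
s_1=\sm_1(\mu),\qquad t=-\sm_2(\mu),\qquad s_3=\sm_3(\mu),\qquad \kp=1+t.
\end{gather*}
The definition of $s$ and the equation of $\CS$ become
\begin{equation}\label{eq_rel}
t=s+\ell s_1,\qquad s_3=s_1+\kp\ell.
\end{equation}

\begin{lem}\label{lem_bounds}
If $\ld\in\CS$ and $s\ge0$, then $\kp>0$, $\ld_j^2\le s+\frac38(s+1)^2$ for all $j$, and $\ld_i\ld_j\le\max\{1,\frac s2\}$ for $i\neq j$.
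\end{lem}
\begin{proof}
By \eqref{eq_rel} and Newton's inequality $t^2\ge3s_1s_3$,
\[
\kp s=s_1^2+t+t^2-s_1s_3\ge s_1^2+t+\tfrac23t^2.
\]
Since $s_1^2\ge-3t$, the right hand side is positive when $t\le-1$. Hence $\kp>0$. The same inequality gives
\[
|\mu|^2=s_1^2+2t\le s+(s+1)t-\tfrac23t^2\le s+\tfrac38(s+1)^2,
\]
and the bound for $\ld_0$ follows by symmetry.

Suppose that $p=\ld_0\ld_1$ is the largest product, and that $p>1$. Put $p'=\ld_2\ld_3$, $\alpha=\ld_0+\ld_1$ and $\alpha'=\ld_2+\ld_3$. Then $s=-p-p'-\alpha\alpha'$ and $\alpha(p'-1)+\alpha'(p-1)=0$. If $p'\le1$, then $\alpha\alpha'=\alpha^2\frac{1-p'}{p-1}\ge1-p'$, which would make $s$ negative. So $1<p'\le p$, and $-\alpha\alpha'=\alpha'^2\frac{p-1}{p'-1}\ge4p'\frac{p-1}{p'-1}\ge4p$. Thus $s\ge2p$.
\end{proof}

In the coassociative case one singular value vanishes.

\begin{lem}\label{lem_three}
Let $\ld\in\CS$ with $\ld_3=0$. Put $m=\ld_1\ld_2$ and $\delta=\ld_1-\ld_2$. Then
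\begin{equation}\label{eq_three}
\kp=1-m,\qquad \ld_1+\ld_2=-\kp\ell,\qquad s+m=\kp\ell^2,\qquad \delta^2=\kp^2\ell^2-4m.
\end{equation}
If $s\ge0$, then $-s\le m\le\frac{s}{s+3}$.
\end{lem}
\begin{proof}
The identities follow from \eqref{eq_rel} with $s_3=0$ and $t=-m$. The inequalities follow from $\kp\ell^2\ge0$ and $0\le\delta^2=s-(s+3)m-m^2$.
\end{proof}

\section{Linear Algebra of Cayley and Coassociative Planes}\label{sec_LA}

On $\BR^8=\BR^4\oplus\BR^4$ take coordinates $z^j=x^j+\sqrt{-1}\,y^j$ for $0\le j\le3$, and let $\omega=\sum_j\dd x^j\wedge\dd y^j$. Let $\omega_x^a=\dd x^0\wedge\dd x^a+\dd x^b\wedge\dd x^c$, and define $\omega_y^a$ in the same way. The Cayley form is
\begin{equation}\label{eq_Phi}
\Phi=\dd x^{0123}+\dd y^{0123}-\sum_a\omega_x^a\wedge\omega_y^a=\re(\dd z^{0123})+\tfrac12\,\omega\wedge\omega.
\end{equation}
By \cite[Chapter IV]{HL82}, $|\Phi|\le1$ on orthonormal $4$-frames. A $4$-plane is \emph{Cayley} if equality holds on it. The coassociative form is the restriction of $\Phi$ to $\BR^7=\{y^0=0\}$, so the \emph{coassociative} planes are the Cayley planes inside this $\BR^7$. Submanifolds tangent to such planes are calibrated, and hence minimal.

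Let $K$ be the subgroup of $\mathrm{SO}(4)\times\mathrm{SO}(4)$ that preserves $\Phi$. It contains the diagonal $\mathrm{SO}(4)$. It also contains the copy of $\mathrm{SU}(2)$ that acts on $x$ alone and fixes each $\omega_x^a$, and the analogous copy for $y$. Each copy is transitive on the unit sphere of its factor.

\begin{lem}\label{lem_SVD}
Let $P$ be a Cayley plane which is a graph over $\BR^4\times\{0\}$. After applying an element of $K$, it is spanned by the vectors $\pl_{x^j}+\ld_j\pl_{y^j}$ for some $\ld\in\CS$. If $P$ is coassociative, the element can be chosen to fix $\pl_{y^0}$, with $\ld_0=0$.
\end{lem}
\begin{proof}
Use the two copies of $\mathrm{SU}(2)$ to move a pair of singular vectors of the linear map to $\pl_{x^0}$ and $\pl_{y^0}$. In the coassociative case, take a unit vector in the kernel and $\pl_{y^0}$ itself. Then $P$ is spanned by $u_0=\pl_{x^0}+\ld_0\pl_{y^0}$ and three vectors $u_a=\pl_{x^a}+\sum_{j=1}^3B_{ja}\pl_{y^j}$.

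Since $P$ maximizes $|\Phi|$, the $1$-form $\Phi(\,\cdot\,,u_1,u_2,u_3)$ vanishes on $P^\perp$. It therefore vanishes on $u_0^\perp\supset\{z^0=0\}$. On $\{z^0=0\}$ we have $\Phi=\frac12\omega\wedge\omega$, and the $1$-form equals $\omega(\,\cdot\,,\sum_a\omega(u_b,u_c)u_a)$. Thus $\omega(u_b,u_c)=0$, which says that $B$ is symmetric. Diagonalize $B$ with the diagonal $\mathrm{SO}(3)$. By \eqref{eq_Phi}, the resulting plane is Cayley exactly when $\prod_j(1+\sqrt{-1}\ld_j)$ is real, that is, when $\ld\in\CS$.
\end{proof}

These $\ld_j$ are the \emph{singular values} of $P$, as in \cite{LT25}. They are not unique, and the hypotheses of Theorems A and B need only hold for one choice at each point.

Since $\sum_j\arctan\ld_j$ is a multiple of $\pi$, there are angles with $\tan\theta_j=\ld_j$ and $\sum_j\theta_j=0$. Set
\begin{equation}\label{eq_frame}
e_j=\cos\theta_j\,\pl_{x^j}+\sin\theta_j\,\pl_{y^j},\qquad n_j=-\sin\theta_j\,\pl_{x^j}+\cos\theta_j\,\pl_{y^j}.
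\end{equation}
The $e_j$ span $P$ and the $n_j$ span $P^\perp$. The map $z^j\mapsto e^{\sqrt{-1}\theta_j}z^j$ preserves $\Phi$, so $\Phi$ still has the form \eqref{eq_Phi} in this frame. In the coassociative case $n_0=\pm\pl_{y^0}$.

\section{Second Fundamental Form}\label{sec_II}

At a point of a Cayley graph $X$, use the frame \eqref{eq_frame} and write $h_{ijk}=\ip{A(e_j,e_k)}{n_i}$. Thus $h_{ijk}=h_{ikj}$. If $X$ is coassociative, then $h_{0jk}=0$.

\begin{lem}\label{lem_h}
For every $k$ and every even permutation $(i,j,i',j')$ of $(0,1,2,3)$,
\begin{equation}\label{eq_h}
h_{00k}+h_{11k}+h_{22k}+h_{33k}=0,\qquad h_{ijk}-h_{jik}=h_{i'j'k}-h_{j'i'k}.
\end{equation}
\end{lem}
\begin{proof}
Consider the plane spanned by the vectors $u_j=e_j+\sum_iB_{ij}n_i$. By \eqref{eq_Phi}, $\Phi(u_0,\dots,u_3)=\re\det(I+\sqrt{-1}B)+\operatorname{Pf}(B-B^T)$. Subtracting this from the volume $\sqrt{\det(I+B^TB)}$ leaves
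\[
\tfrac12(\tr B)^2+\tfrac12\sum_a(B_{0a}-B_{a0}-B_{bc}+B_{cb})^2+O(|B|^4).
\]
This vanishes for the nearby tangent planes of $X$. At distance $r$ in the direction $e_k$, these planes have $B_{ij}=r\,h_{ijk}+O(r^2)$. Divide by $r^2$ and let $r\to0$.
\end{proof}

Sort the $h_{ijk}$ into four groups. Group $i$ consists of the components whose indices, in some order, are either $i,j,j$ for some $j$, or the three indices other than $i$. The relations \eqref{eq_h} are invariant under even permutations of the indices, so it is enough to describe group $0$. Put
\[
d_j=h_{jj0},\qquad w_a=h_{abc},\qquad q_a=w_b-w_c.
\]
Then \eqref{eq_h} gives $\sum_{j=0}^3d_j=0$ and $h_{0aa}=d_a+q_a$. Hence $d\in\BR^4$ and $w\in\BR^3$ determine group $0$.

\section{Bernstein Theorem for Coassociative Graphs}\label{sec_coass}

\subsection{A Criterion for Minimal Graphs}

\begin{prop}\label{prop_flat}
Let $X$ be the minimal graph of a smooth map $f:\BR^4\to\BR^4$ with bounded gradient. Suppose that for some constants $\Lambda,\vep>0$,
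\begin{equation}\label{eq_crit}
\Delta\log v+\Lambda|\nabla\log v|^2\ge\vep|A|^2\quad\text{on }X.
\end{equation}
Then $f$ is affine.
\end{prop}
\begin{proof}
Assume $f(0)=0$. Let $\mathbf x$ be the position vector, $r=|\mathbf x|$, and $B_R$ the ball of radius $R$ about the origin of $\BR^8$. The function $v^\Lambda$ is bounded, and $\Delta v^\Lambda\ge\Lambda\vep|A|^2$. On the minimal submanifold $X$ we have $\Delta r^2=8$, so $\zeta=(1+r^2)^{-1}$ satisfies $\Delta\zeta\le0$. Let $\chi_R=\chi(\mathbf x/R)$, where $\chi\geq0$ is a smooth cutoff equal to $1$ on $B_1$ and supported in $B_2$. Then $\Delta(\chi_R\zeta)\le CR^{-4}$, and
\[
\Lambda\vep\int_X\chi_R\,\zeta\,|A|^2\le\int_Xv^\Lambda\,\Delta(\chi_R\zeta)\le CR^{-4}\Vol(X\cap B_{2R})\le C.
\]
So $\zeta|A|^2$ is integrable. By dominated convergence, $R^{-2}\int_{X\cap B_R}|A|^2\to0$ as $R\to\infty$.

The gradient bound gives $|D^2f|\le C|A|$. Hence the maps $f_R(x)=f(Rx)/R$ satisfy $\int_{|x|<1}|D^2f_R|^2\to0$. By the Poincar\'e inequality and the gradient bound, a subsequence converges to a linear map, uniformly and in $W^{1,2}$ on the unit ball. Along this subsequence, $R^{-4}\Vol(X\cap B_R)$ tends to the volume $\pi^2/2$ of the unit $4$-ball. The monotonicity formula \cite[\S17]{Si83} reads
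\begin{equation}\label{eq_mono}
R^{-4}\Vol(X\cap B_R)=\frac{\pi^2}{2}+\int_{X\cap B_R}\frac{|\mathbf x^\perp|^2}{r^6}.
\end{equation}
Thus $\mathbf x^\perp\equiv0$, and $X$ is a cone. It is smooth at its vertex, so it is a plane.
\end{proof}

\subsection{The Quadratic Form for Calibrated Graphs}

In a frame of the form \eqref{eq_frame}, every minimal graph satisfies \cite[Section 2]{Wa03}
\begin{equation}\label{eq_Wang}
e_k(\log v)=\sum_j\ld_jh_{jjk},\qquad \Delta\log v=|A|^2+\sum_{i,j,k}\ld_i\ld_jh_{ijk}h_{jik}.
\end{equation}
The formula for $\Delta\log v$ does not mix the four groups, and $e_k(\log v)$ involves only group $k$. With $\eta_a=\ld_ad_a$, the contribution of group $0$ to $\Delta\log v$ is
\begin{equation}\label{eq_Q}
Q=Y(w)+(1+\ell^2)d_0^2+\sum_a\big[2d_a^2+(d_a+q_a)^2+\eta_a^2+2\ell\eta_a(d_a+q_a)\big],
\end{equation}
where
\[
Y(w)=2|w|^2+2\sum_a\ld_b\ld_c\,w_bw_c.
\]
Where $\nabla v=0$, the vector $d$ satisfies the two constraints
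\begin{equation}\label{eq_con}
\sum_{j=0}^3d_j=0,\qquad\sum_{j=0}^3\ld_jd_j=0.
\end{equation}

\begin{prop}\label{prop_Q}
Let $\CK\subset\CS$ be compact and invariant under permutations. An entire Cayley graph with singular values in $\CK$ is affine if, for every $\ld\in\CK$, the form $Q$ is positive definite on the pairs $(d,w)$ that satisfy \eqref{eq_con}. For a coassociative graph, it suffices to have this positivity in the following two situations:
\begin{enumerate}
\item[(I)] $\ld_0=0$, $d_0=0$, and $d_a=-q_a$ for all $a$;
\item[(II)] $\ld_3=0$ and $d_3=w_3=0$.
\end{enumerate}
\end{prop}
\begin{proof}
An even permutation takes any group to group $0$. In the coassociative case, the equations $h_{0jk}=0$ put group $0$ in situation (I). For each of the other groups we can choose the permutation to send the index $0$ to $3$, which gives situation (II).

Consider the compact set of pairs $(\ld,h)$ such that $\ld\in\CK$, $|h|=1$, $h_{ijk}=h_{ikj}$, and \eqref{eq_h} holds. In the coassociative case require also $\ld_0=0$ and $h_{0jk}=0$. By \eqref{eq_Wang}, $\Delta\log v$ and $|\nabla\log v|^2$ define continuous functions on this set. By hypothesis, the first is positive wherever the second vanishes. Compactness gives \eqref{eq_crit} for large $\Lambda$, and Proposition \ref{prop_flat} applies.
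\end{proof}

We record the values of $Y$ and its bilinear form on $\one=(1,1,1)$ and $\mu$:
\begin{equation}\label{eq_Gram}
\begin{gathered}
Y(\one)=2(3-t),\qquad Y(\one,\mu)=(2-t)s_1-3s_3,\\
Y(\mu)=2t(t+2)+2s_1^2-4s_1s_3.
\end{gathered}
\end{equation}
Also, $q=0$ when $w=\one$, and $|q|^2=2s_1^2+6t$ when $w=\mu$.

\subsection{Proof of Theorem A}

Let $\CK$ consist of the permutations of those $(0,\ld_1,\ld_2,\ld_3)\in\CS$ that satisfy the hypothesis. Under (i), $\CK$ is compact by Lemma \ref{lem_bounds}. Under (ii), the reciprocals of the three products $\ld_b\ld_c$ add up to $1$. So these products lie in $[\frac{17}9,\frac{17}4]$, and $\CK$ is again compact. We check the condition of Proposition \ref{prop_Q}. It is obvious at $\ld=0$, so assume $\ld\neq0$.

In situation (I), \eqref{eq_Q} reads
\begin{equation}\label{eq_QI}
Q=Y(w)+\sum_a(2+\ld_a^2)q_a^2.
\end{equation}
In situation (II), let $m$ and $\delta$ be as in Lemma \ref{lem_three}. Write $w_1=z-u$, $w_2=z+u$ and $\xi_j=(1+\ell\ld_j)d_j$. The constraints give $\xi_0+\xi_1+\xi_2=0$, and \eqref{eq_Q} reads
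\begin{equation}\label{eq_QII}
\begin{gathered}
Q=2(5-m)u^2-2u\xi_0+2(3+m)z^2+2z(\xi_1-\xi_2)+D,\\
D=\sum_{j=0}^2(1+\ld_j^2)d_j^2+2\xi_1d_1+2\xi_2d_2.
\end{gathered}
\end{equation}

\smallskip
\textit{Step 1: hypothesis} (i), \textit{situation} (I).
Here $t=s$, $s_3=s_1$, and $s>0$ because $\ld\neq0$. Put $\vep=3-s\in[0.17,3]$. The constraint $\sum_a\ld_aq_a=0$ says that $w$ lies in the span of the independent vectors $\one$ and $\mu$. For $w=\mu$ we have $\sum_a\ld_a^2q_a^2=2s^2-6s_1^2$. By \eqref{eq_Gram}, the matrix of \eqref{eq_QI} in the basis $\one,\mu$ is therefore
\[
\begin{bmatrix}2\vep&-(1+s)s_1\\-(1+s)s_1&4(s^2+4s-s_1^2)\end{bmatrix},
\]
with determinant $8\vep s(s+4)-(16+\vep^2)s_1^2$.

The three numbers $\ld_b\ld_c$ have sum $-s$ and product $s_1^2$. One of them, say $p$, is non-negative, and $p\le\min\{\frac12,\frac s3\}$ by Lemma \ref{lem_three}. Hence
\[
s_1^2\le\tfrac14\,p\,(s+p)^2\le\tfrac14\cdot\tfrac12\cdot\tfrac{4s}3\cdot\tfrac{s+4}2=\tfrac1{12}s(s+4).
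\]
Since $96\vep>16+\vep^2$ on $[0.17,3]$, the determinant is positive.

\smallskip
\textit{Step 2: hypothesis} (i), \textit{situation} (II).
Lemma \ref{lem_three} gives $-3<m<\frac12$ and $\ell^2<7$. If $d=0$, then \eqref{eq_QII} is positive definite in $(u,z)$. Otherwise \eqref{eq_con} lets us scale so that $(d_0,d_1,d_2)=(\delta,\ld_2-\ell,\ell-\ld_1)$. By \eqref{eq_three},
\[
\xi_0=(1+\ell^2)\delta,\qquad\xi_1-\xi_2=\kp\ell(\ell^2-3),\qquad d_1-d_2=\ell(m-3).
\]
The coefficients of $d_1^2$ and $d_2^2$ in $D$ are $\vep+\delta(\ld_1+\ell)$ and $\vep-\delta(\ld_2+\ell)$, where again $\vep=3-s$. It follows that $D=\vep(d_1^2+d_2^2)+(1+s+4\ell^2)\delta^2$. Minimizing over $u$ and $z$ gives
\begin{equation}\label{eq_min}
2Q\ge\Big[5+s+8\ell^2-\frac{(1+\ell^2)^2}{5-m}\Big]\delta^2+\vep\ell^2(3-m)^2-\frac{\kp^2\ell^2(3-\ell^2)^2}{3+m}.
\end{equation}
The bracket exceeds $3$, because $1+\ell^2<2(5-m)$.

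Suppose $m\le0$. Then $\delta\neq0$, $1\le\kp\le4$, and $\ell^2\le\kp\ell^2=s+m<3+m$. Hence
\[
(3+m)\delta^2=3\kp^2\ell^2-m\big[4(3+m)-\kp^2\ell^2\big]\ge3\kp^2\ell^2.
\]
So the fraction subtracted at the end of \eqref{eq_min} is at most $3\delta^2$, and $Q>0$.

Suppose $0<m<\frac12$. Then $\ell\neq0$ and $\kp(3-\ell^2)=\vep-4m$. Since
\[
(\vep-4m)^2\le\max\{\vep^2,1.83^2\}<21\vep<\vep(3-m)^2(3+m),
\]
the last two terms of \eqref{eq_min} have a positive sum, and again $Q>0$.

\smallskip
\textit{Step 3: hypothesis} (ii), \textit{situation} (I).
We have
\[
2Y=\sum_a\big[(1+\ld_b\ld_c)(w_b+w_c)^2+(1-\ld_b\ld_c)q_a^2\big].
\]
Since $0<\ld_b\ld_c<5$, the form \eqref{eq_QI} is positive definite.

\smallskip
\textit{Step 4: hypothesis} (ii), \textit{situation} (II).
By \eqref{eq_con}, $d_1^2+d_2^2\ge\frac12d_0^2$ and $\eta_1^2+\eta_2^2\ge\frac12\ell^2d_0^2$. Also $\xi_ad_a\ge\frac4{21}\xi_a^2$ for $a=1,2$, because $0<1+\ell\ld_a\le\frac{21}4$. Therefore
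\[
D\ge\Big(\frac{3}{2(1+\ell^2)}+\frac4{21}\Big)\xi_0^2+\frac4{21}(\xi_1-\xi_2)^2.
\]
This bounds \eqref{eq_QII} below by the sum of two binary forms. The form in $(z,\xi_1-\xi_2)$ is positive definite since $m>0$. The form in $(u,\xi_0)$ is positive definite provided that
\begin{equation}\label{eq_plus}
(5-m)\Big(\frac3{1+\ell^2}+\frac8{21}\Big)>1.
\end{equation}
By \eqref{eq_three}, the inequality $(\frac{17}4-\ell\ld_1)(\frac{17}4-\ell\ld_2)\ge0$ says that $\ell^2\le\frac{289}{52m-68}$. The function $\frac{289}{52m-68}+4m$ is convex on $[\frac{17}9,\frac{17}4]$, and is less than $19$ at both ends. Hence $1+\ell^2\le4(5-m)$, and the left hand side of \eqref{eq_plus} is at least $\frac34+\frac27>1$. \qed

\section{Bernstein Theorem for Cayley Graphs}\label{sec_Cayley}

In this section $\ld\in\CS$, $0\le s\le\sqrt6<\frac{49}{20}$, and $d$ satisfies \eqref{eq_con}. Lemma \ref{lem_bounds} gives
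\begin{equation}\label{eq_small}
\kp>0,\qquad\ld_j^2<8,\qquad\ld_i\ld_j<\tfrac54\quad(i\neq j).
\end{equation}
Both $Q$ and \eqref{eq_con} are unchanged by $\ld\mapsto-\ld$, so we assume $\ell\ge0$.

Let $d'$, $\eta'$ and $\mu'$ be the orthogonal projections of $(d_1,d_2,d_3)$, $(\eta_1,\eta_2,\eta_3)$ and $\mu$ onto $\one^\perp\subset\BR^3$. The constraints say that $\sum_ad_a=-d_0$ and $\sum_a\eta_a=-\ell d_0$. It follows that
\begin{equation}\label{eq_mud}
3\ip{\mu'}{d'}=-(3\ell-s_1)d_0,
\end{equation}
and that \eqref{eq_Q} becomes
\begin{equation}\label{eq_Qsplit}
Q=Y(w)+2(1+\ell^2)d_0^2+2|d'|^2+\big[\,|d'+q|^2+2\ell\ip{\eta'}{d'+q}+|\eta'|^2\big].
\end{equation}
Completing the square in two ways shows that the bracket is at least $(1-\ell^2)|\eta'|^2$, and also at least $(1-\ell^2)|d'+q|^2$. The first bound will settle the case where $Y$ is positive definite, and the second will settle the remaining case.

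\begin{lem}\label{lem_d}
If $d\neq0$, then $Q>Y(w)$.
\end{lem}
\begin{proof}
By the first bound, it suffices to prove $(\ell^2-1)|\eta'|^2<2|d'|^2+2d_0^2$. This is clear for $\ell\le1$. Let $\ell>1$, and relabel so that $\ld_1\le\ld_2\le\ld_3$. If $\ld_3\ge\ell$, then \eqref{eq_small} gives $\ell^2-1<\frac14$ and $|\eta'|^2<8\sum_ad_a^2=8|d'|^2+\frac83d_0^2$, which is enough. So assume $\ell>\ld_3$.

By \eqref{eq_mud}, $d\mapsto d'$ is an isomorphism from the solutions of \eqref{eq_con} onto $\one^\perp$. Thus $d'\mapsto\eta'$ is a linear operator on $\one^\perp$. It is self-adjoint, since for a second solution $\tilde d$ we have $\ip{\eta'}{\tilde d'}=\sum_a\ld_ad_a\tilde d_a-\frac13\ell d_0\tilde d_0$. It remains to show that its eigenvalues satisfy $(\ell^2-1)\rho^2<2$.

Let $P(z)=\prod_a(z-\ld_a)$, and let $g=3P+(\ell-z)P'$ be its polar derivative, a quadratic polynomial. If $\eta'=\rho d'\,$ with $d\neq0$, then $(\ld_a-\rho)d_a=\frac13(\rho-\ell)d_0$ for each $a$. If this common value is nonzero, solve for $d_a$ and sum over $a$ to get $g(\rho)=0$. If it is zero, then $\rho$ is one of the $\ld_a$, so $d_0=0$ and two of the $d_a$ are nonzero. In that case $\rho$ is a multiple root of $P$, and again $g(\rho)=0$.

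The values $g(\ld_a)=(\ell-\ld_a)P'(\ld_a)$ alternate in sign. So the roots of $g$ are $\rho_-\in[\ld_1,\ld_2]$ and $\rho_+\in[\ld_2,\ld_3]$; by continuity this also holds when some $\ld_a$ coincide. If $\rho_+>0$, then $\ell\rho_+<\frac54$, and so $(\ell^2-1)\rho_+^2<2$. Otherwise $|\rho_+|\le|\rho_-|$. We therefore need only consider $\rho_-$. There $P\ge0$ and $g=0$, so $P'\le0$. By \eqref{eq_rel},
\begin{align*}
g(z)&=3\ell z^2-2sz-(3+4s)\ell-s_1\big[(z+2\ell)^2+3\big],\\
P'(z)&=3z^2-s-s_1(2z+\ell).
\end{align*}
Eliminating $s_1$ gives the identity
\begin{align*}
&\tfrac13\big[(z+2\ell)^2+3\big]P'(z)-\tfrac13(2z+\ell)g(z)\\
&\quad=z^4+2\ell z^3+3\ell^2z^2+3z^2+2\ell z+\ell^2+s(z^2+2\ell z-1)\\
&\quad=2(\ell^2-1)z^2-4+\big(z^2+\ell z+\tfrac s2\big)^2+\big(\ell+z+\tfrac s2z\big)^2+\big(4-s-\tfrac{s^2}4\big)(1+z^2).
\end{align*}
At $z=\rho_-$ the left hand side is non-positive. Since $s+\frac{s^2}4<4$, we conclude that $(\ell^2-1)\rho_-^2<2$.
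\end{proof}

Next we examine $Y$. For $\beta,\gamma\ge0$, consider the form
\[
M(w)=Y(w)+\beta|q|^2+\gamma\ip{\mu}{q}^2.
\]

\begin{lem}\label{lem_det}
The form $M$ is positive definite if $\det M>0$, and
\begin{equation}\label{eq_det}
\begin{split}
\tfrac12\det M={}&(2+3\beta+t)\big[2-t+(\beta+2\gamma t)(3-t)\big]+\big[2+\beta-\gamma(6-t)\big]s_1s_3\\
&+\big(1-\tfrac92\gamma\big)s_3^2+\gamma\big[2(1+\beta)(3-t)-\tfrac12(t-2)^2\big]s_1^2.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
One of the products $\ld_b\ld_c$ lies in $[0,\frac54]$. So $Y$, and with it $M$, is positive definite on a coordinate plane. This proves the first assertion.

Let $M_0$ be the form with $\gamma=0$. Its matrix has diagonal entries $2+2\beta$ and off-diagonal entries $\ld_b\ld_c-\beta$. The elementary symmetric functions of the three products $\ld_b\ld_c$ are $-t$, $s_1s_3$ and $s_3^2$, and \eqref{eq_det} follows for $\gamma=0$. Since $\ip{\mu}{q}=\pm\det(\one,\mu,w)$, the formula for a rank one perturbation gives
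\[
\det M=\det M_0+\gamma\big[M_0(\one)M_0(\mu)-M_0(\one,\mu)^2\big].
\]
Now use \eqref{eq_Gram}, and $M_0(\mu)=Y(\mu)+\beta(2s_1^2+6t)$.
\end{proof}

\begin{lem}\label{lem_range}
If $Y$ is not positive definite, then $\frac32\le t\le\frac{13}5$, $\ell^2\le\frac35$ and $s_1^2\le\frac35\kp$.
\end{lem}
\begin{proof}
Take $\beta=\gamma=0$ in Lemma \ref{lem_det}. By \eqref{eq_rel}, the inequality $\det Y\le0$ reads
\[
E:=3s_1^2+(3\kp-1)\ell s_1+\kp^2\ell^2\le(s-2)(\kp+1),
\]
and $s-2<\frac9{20}$. Note that $\ell s_1=t-s$ and $3s_1^2+\kp^2\ell^2\ge2\sqrt3\,\kp|t-s|$.

If $t\ge s$, then $E\ge(6\kp-1)(t-s)\ge0$. So $s\ge2$, $\kp\ge3$, and $t-s\le\frac9{20}\cdot\frac4{17}<\frac3{20}$. If $t<s$, then $\kp<4$ and $E\ge\big(1+(2\sqrt3-3)\kp\big)(s-t)\ge\frac12(\kp+1)(s-t)$. So $t\ge4-s$. In both cases $\frac32\le t\le\frac{13}5$.

Minimizing $E$ over $s_1$, or over $\ell$, gives
\[
E\ge(3\kp^2+6\kp-1)\max\Big\{\frac{\ell^2}{12},\frac{s_1^2}{4\kp^2}\Big\}.
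\]
For $\kp\ge\frac52$ we have $3\kp^2+6\kp-1\ge(\kp+1)\max\{9,3\kp\}$. The other two bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $\CK=\{\ld\in\CS:0\le s\le\sqrt6\}$ is compact by \eqref{eq_small}. By Proposition \ref{prop_Q}, we must show that $Q>0$ when $(d,w)\neq0$. This follows from Lemma \ref{lem_d} if $w=0$, or if $Y$ is positive definite. (When $d=0$, \eqref{eq_Qsplit} gives $Q\ge Y$ directly.) In the remaining case Lemma \ref{lem_range} applies. We choose
\[
\beta=\tfrac23(1-\ell^2)\in\big[\tfrac4{15},\tfrac23\big],\qquad\gamma=\frac{\beta}{8t}\le\frac1{18},
\]
and show that $Q\ge M(w)$ and that $M$ is positive definite.

\smallskip
\textit{Step 1: $Q\ge M(w)$}.
The second bound for the bracket in \eqref{eq_Qsplit} gives
\[
Q-Y(w)\ge(1-\ell^2)\big(|d'+q|^2+2|d'|^2\big)+2d_0^2=\beta|q|^2+Z,
\]
where $Z=\frac13(1-\ell^2)|3d'+q|^2+2d_0^2$. By \eqref{eq_mud}, $\ip{\mu}{q}=\ip{\mu'}{3d'+q}+(3\ell-s_1)d_0$. Apply the Cauchy--Schwarz inequality, using $3|\mu'|^2=2s_1^2+6t$ and $(3\ell-s_1)^2\le(1+\ell^2)(9+s_1^2)$. With Lemma \ref{lem_range}, the result is
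\[
(1-\ell^2)\ip{\mu}{q}^2\le\big[2s_1^2+6t+\tfrac12(9+s_1^2)\big]Z\le\big(6+\tfrac{15}2t\big)Z\le12t\,Z.
\]
That is, $Z\ge\gamma\ip{\mu}{q}^2$.

\smallskip
\textit{Step 2: $\det M>0$}.
In \eqref{eq_det}, the coefficient of $s_1^2$ is non-negative, and that of $s_3^2$ is at least $\frac34$. The coefficient $B$ of $s_1s_3$ lies in $[2,2+\beta]$. The first factor $2+3\beta+t$ equals $r\kp$, where $r=1+\frac{1+3\beta}{\kp}\in[\frac32,\frac{11}5]$. Since $t=s+\ell s_1$ and $s<\frac{49}{20}$, the factor next to it is
\[
2-s+\tfrac56(1-\ell^2)(3-s)-\big(1+\tfrac54\beta\big)\ell s_1>-\tfrac{11}{24}\ell^2-\big(1+\tfrac54\beta\big)\ell s_1.
\]
Put $y=\kp\ell$, so that $s_3=s_1+y$. Then
\[
\tfrac12\det M>\Big(B+\frac34\Big)s_1^2+\Big[B+\frac32-r\Big(1+\frac54\beta\Big)\Big]s_1y+\Big(\frac34-\frac{11r}{24\kp}\Big)y^2.
\]
The first coefficient is at least $\frac{11}4$, and the last is at least $\frac13$. The middle one lies between $\frac72-\frac{11}5\cdot\frac{11}6$ and $2-\frac78\beta$, so its absolute value is at most $\frac95$. Since $(\frac95)^2<4\cdot\frac{11}4\cdot\frac13$, the right hand side is non-negative. By Lemma \ref{lem_det}, $M$ is positive definite, and the proof is complete.
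\end{proof}

\end{document}
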